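\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\su}{\mathsf{u}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Short Proofs for the Inviscid Primitive Equations]
{Short Proofs of Blowup and Ill-posedness for the Inviscid Primitive Equations with Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inviscid primitive equations model large-scale geophysical flow in hydrostatic balance. Ibrahim, Lin and Titi proved that, at every rate of rotation, their solutions can blow up in finite time and the equations are ill-posed in Sobolev spaces near a suitable steady flow. We give short, self-contained proofs of these results. For blowup, we follow the stretching of one vertical fluid segment, which obeys a linear ordinary differential equation. A Wronskian identity and Minkowski's inequality then bound the lifespan by an explicit integral of the data. The argument assumes no symmetry and improves the lifespan bound for convex profiles. For nonlinear ill-posedness, we rescale a single solution, obtained by a contraction, that converges to the steady flow as $t\to-\infty$.
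\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the system of inviscid primitive equations
\begin{equation}\label{PE}
\begin{aligned}
&u_t+uu_x+vu_y+wu_z-\Omega v+p_x=0,\\
&v_t+uv_x+vv_y+wv_z+\Omega u+p_y=0,\\
&\theta_t+u\theta_x+v\theta_y+w\theta_z=0,\\
&p_z+\theta=0,\qquad u_x+v_y+w_z=0
\end{aligned}
\end{equation}
between the walls $z=0$ and $z=1$. The unknowns are the velocity $(u,v,w)$, the pressure $p$ and the temperature $\theta$, and $\Omega\in\mathbb R$ is the Coriolis parameter. With viscosity and diffusion, strong solutions are global \cite{CT07}. Without them, analytic data give local solutions \cite{KTVZ11,GILT22}.

For $\Omega=0$, blowup was proved by Cao, Ibrahim, Nakanishi and Titi \cite{CINT15} and by Wong \cite{W15}. Linear ill-posedness is due to Renardy \cite{R09}, and nonlinear ill-posedness to Han-Kwan and Nguyen \cite{HN16}. Ibrahim, Lin and Titi \cite{ILT21} extended all four results to arbitrary $\Omega$. Later work describes the singularity in detail \cite{CIL21,CIQ26} and treats stratified flows \cite{BCE24}. Our aim is to reprove the theorems of \cite{ILT21} by simpler means.

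The blowup proofs in \cite{ILT21} restrict odd solutions to the axis $x=0$, derive a nonlocal system there, and prove uniqueness for it by an energy estimate. One theorem then follows from a self-similar solution. The other follows Wong: it propagates convexity through an equation for a third derivative, applies an $L^2$ inequality for convex functions, and ends with a Riccati inequality. We work instead with the horizontal stretching factor $q(t,z)>0$ of the particles on one vertical segment. Newton's law and incompressibility give
\[
q_{tt}=\kappa(t)q,\qquad \int_0^1\frac{dz}{q}=1 .
\]
The first relation bounds $1/q$ in $L^2$ of time, whatever $\kappa$ may be. The second then bounds the length of the time interval. Convexity is used only at $t=0$, to estimate an integral.

Two ingredients of this argument are known. Wong \cite{W15} observed, for $\Omega=0$, that a vertical segment with constant horizontal velocity stays vertical. The Lagrangian solution of the equation on the axis, which is the inviscid Proudman--Johnson equation, goes back to Childress, Ierley, Spiegel and Young \cite{CISY89}. Sarria and Saxton \cite{SS13} use the same linear equation and its Wronskian to derive a representation formula; see also \cite{K19}. Our contribution is to obtain the linear equation directly from the particle paths, with rotation included, and to replace the representation formula and its asymptotic analysis by one application of Minkowski's inequality.

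For ill-posedness, \cite{ILT21} reduces the problem to the theorems of \cite{R09,HN16}. We keep the reduction and prove those theorems as well. The proof in \cite{HN16}, inspired by M\'etivier \cite{M05}, uses sharp semigroup bounds and a Cauchy--Kovalevskaya scheme in a two-parameter scale of analytic norms. Ours is a contraction in one Banach algebra. It combines the semi-Lagrangian variables of Zakharov and Brenier \cite{Z80,B99}, the Lyapunov--Perron construction of unstable manifolds (see \cite{LZ13} for the Euler equations), and a norm of the kind used by Duchon and Robert for vortex sheets \cite{DR88}. Rescaling one special solution is a device from the vortex sheet problem as well \cite{CO89}. Baradat \cite{Ba18} used related multiphase variables to prove ill-posedness for kinetic equations.

As in \cite{ILT21}, we take $\theta=0$ and solutions independent of $y$, so that \eqref{PE} becomes
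\begin{equation}\label{2D}
\begin{aligned}
&u_t+uu_x+wu_z-\Omega v+p_x=0,\\
&v_t+uv_x+wv_z+\Omega u=0,\\
&p_z=0,\qquad u_x+w_z=0,\qquad w|_{z=0,1}=0
\end{aligned}
\end{equation}
for $(x,z)\in\mathbb R\times[0,1]$. Section 2 treats blowup and Section 3 treats ill-posedness; the two are independent. Section 4 contains closing comments. The proofs use only textbook facts about ordinary differential equations and bounded operators.

\section{Blowup of solutions}

We call a solution of \eqref{2D} \emph{classical} on $[0,T)$ if $u,v,w$ are $C^1$, the functions $p_x,p_{xx}$ are continuous, and $|u|\le C(1+|x|)$ on each compact time interval. This includes the smooth periodic solutions of \cite{ILT21}. Blowup by time $T_0$ means that every classical solution with the given data has $T\le T_0$.

\begin{theorem}\label{blowup}
Let $\Omega\in\mathbb R$, and let $(u,v,w,p)$ be a classical solution of \eqref{2D} on $[0,T)$ whose initial data satisfy
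\begin{equation}\label{data}
u_0(0,z)=v_0(0,z)=0,\qquad \partial_xv_0(0,z)=-\Omega\qquad(0\le z\le1).
\end{equation}
Put $a(z)=-\partial_xu_0(0,z)$ and $M=\max_{[0,1]} a$.
\begin{enumerate}
\item[(i)] The lifespan satisfies
\begin{equation}\label{bound}
T\le\Big(\int_0^1\frac{dz}{\sqrt{M-a(z)}}\Big)^2 .
\end{equation}
\item[(ii)] If $a$ is convex, nondecreasing and not identically zero, then $a(1)>0$ and $T\le \frac{9}{4a(1)}$.
\item[(iii)] If $a=\phi'$, where $\phi\in C^2([0,1])$ is a nontrivial solution of
\begin{equation}\label{phi}
\phi'-(\phi')^2+\phi\phi''+2\int_0^1(\phi')^2\,dz=0,\qquad \phi(0)=\phi(1)=0,
\end{equation}
then $T\le1$.
\end{enumerate}
\end{theorem}

This contains both blowup theorems of \cite{ILT21}, whose numbering we quote from the arXiv version. Theorem 2.4 there assumes that $u_0,v_0$ are odd in $x$, that $\partial_xv_0(0,z)=-\Omega$, and that $a'(0)=0$ and $a''>0$. Its conclusion, $T\le3/a(1)$, follows from (ii). Theorem 2.2 there takes a nontrivial solution $\phi$ of \eqref{phi} as given and sets $u_0=-f(x)\phi'(z)$, $v_0=-\Omega f(x)$, with $f$ odd and $f'(0)=1$. Its conclusion, $T\le1$, is (iii).

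The equations enter the proof through the following lemma. Let $(X,Z)(t,x,z)$ be the position at time $t$ of the particle carried by $(u,w)$ from $(x,z)$. This flow is $C^1$, preserves each wall, and has Jacobian $1$.

\begin{lemma}\label{stretch}
Under the hypotheses of Theorem \ref{blowup}, $X(t,0,z)=X_*(t)$ is independent of $z$. The functions $q(t,z)=X_x(t,0,z)$ and $\kappa(t)=-\Omega^2-p_{xx}(t,X_*(t))$ satisfy
\begin{gather}
q_{tt}=\kappa(t)q,\qquad q(0,z)=1,\qquad q_t(0,z)=-a(z),\label{ode}\\
q>0,\qquad \int_0^1\frac{dz}{q(t,z)}=1.\label{mass}
\end{gather}
\end{lemma}

\begin{proof}
By the second equation in \eqref{2D}, $v+\Omega x$ is constant along particle paths. The first equation therefore reads
\begin{equation}\label{newton}
X_{tt}=\Omega\big(v_0(x,z)+\Omega x\big)-\Omega^2X-p_x(t,X),
\end{equation}
with $X=x$ and $X_t=u_0(x,z)$ at $t=0$. For $x=0$, by \eqref{data}, neither this equation nor its initial conditions involve $z$. By uniqueness, neither does $X(t,0,z)$. Differentiating \eqref{newton} in $x$ at $x=0$ and using \eqref{data} gives \eqref{ode}.

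Since $X_z=0$ at $x=0$, the identity $X_xZ_z-X_zZ_x=1$ becomes $qZ_z=1$ there. Thus $q$ never vanishes, so it stays positive, and $\int_0^1q^{-1}dz=Z(t,0,1)-Z(t,0,0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
(i) Choose $z_*$ with $a(z_*)=M$, and put $q_*=q(\cdot,z_*)$. The Wronskian of two solutions of $q_{tt}=\kappa q$ is constant, so
\[
\partial_t\Big(\frac{q_*}{q}\Big)=-\frac{M-a(z)}{q^2}.
\]
The ratio $q_*/q$ starts at $1$ and stays positive. Hence $(M-a(z))\int_0^Tq^{-2}\,dt\le1$ for every $z$. By \eqref{mass} and Minkowski's integral inequality,
\[
\sqrt T=\Big\|\int_0^1\frac{dz}{q}\Big\|_{L^2(0,T)}
\le\int_0^1\Big\|\frac1q\Big\|_{L^2(0,T)}dz
\le\int_0^1\frac{dz}{\sqrt{M-a(z)}} .
\]

(ii) Since $a=w_z(0,0,\cdot)$ has mean zero, $M=a(1)>0$, and Jensen's inequality gives $a(\frac12)\le0$. Thus $M-a\ge M$ on $[0,\frac12]$ by monotonicity, and $M-a\ge2M(1-z)$ on $[\frac12,1]$ by convexity. The integral in \eqref{bound} is therefore at most $(\frac12+1)M^{-1/2}$.

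(iii) Differentiating the integral in \eqref{mass} twice in time gives $\kappa=2\int_0^1q_t^2q^{-3}dz$. So \eqref{ode} is an ordinary differential equation for $(q,q_t)$ in $C([0,1])^2$, with a right-hand side that is locally Lipschitz on $\{q>0\}$. By uniqueness, two classical solutions satisfying \eqref{data} with the same $a$ have the same $\kappa$ while both exist. Put $\mu=2\int_0^1(\phi')^2dz>0$. By \eqref{phi}, one such solution on $[0,1)$ is the self-similar flow of \cite{CINT15}, adjusted for rotation:
\[
u=-\frac{x\phi'(z)}{1-t},\quad v=-\Omega x,\quad w=\frac{\phi(z)}{1-t},\quad
p=-\frac{x^2}{2}\Big(\Omega^2+\frac{\mu}{(1-t)^2}\Big).
\]
Hence $\kappa(t)=\mu(1-t)^{-2}$ for $t<\min(T,1)$. As $\kappa$ is continuous on $[0,T)$, this forces $T\le1$.
\end{proof}

\begin{remark}
For $\lambda>0$, consider the analytic periodic data
\[
u_0=\frac{\lambda}{2\pi}\Big(\frac13-z^2\Big)\sin2\pi x,\qquad v_0=-\frac{\Omega}{2\pi}\sin2\pi x,
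\]
which are the example of \cite{ILT21} written with period $1$. Here $M-a=\lambda(1-z^2)$, so \eqref{bound} gives $T\le\pi^2/(4\lambda)$. The bound in \cite{ILT21} is $9/(2\lambda)$.
\end{remark}

\section{Ill-posedness}

Let $U\in C^\infty([0,1])$ be a real shear profile satisfying Renardy's condition \cite{R09}:
\begin{equation}\label{disp}
\int_0^1\frac{dz}{(U(z)-c)^2}=0\quad\text{for some $c$ with }\im c>0 .
\end{equation}
The profile $U=\tanh((z-\frac12)/d)$ used in \cite{HN16,ILT21} qualifies for small $d$. Indeed, for $c=i\beta$, symmetry reduces the integral to $\int_0^1(U^2-\beta^2)(U^2+\beta^2)^{-2}dz$. This is negative for $\beta=1$, while for $\beta=\frac12$ it has a positive limit as $d\to0$.

Following \cite{ILT21}, we perturb the steady solution $(U(z),-\Omega x,0,-\frac12\Omega^2x^2)$ of \eqref{2D}. The perturbation is $1$-periodic in $x$ and solves
\begin{equation}\label{pert}
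\begin{aligned}
&\tilde u_t+(U+\tilde u)\tilde u_x+\tilde w(U'+\tilde u_z)-\Omega\tilde v+\tilde p_x=0,\\
&\tilde v_t+(U+\tilde u)\tilde v_x+\tilde w\tilde v_z=0,\\
&\tilde p_z=0,\qquad \tilde u_x+\tilde w_z=0,\qquad \tilde w|_{z=0,1}=0 .
\end{aligned}
\end{equation}
The next theorem is \cite[Theorem 3.3]{ILT21}, with the meaning of ill-posedness written out. We write $\mathbb T=\mathbb R/\mathbb Z$.

\begin{theorem}\label{ill}
Let $\Omega\in\mathbb R$ and let $U$ satisfy \eqref{disp}.
\begin{enumerate}
\item[(i)] The linearization of \eqref{pert} has solutions of horizontal frequency $2\pi n$ growing like $e^{2\pi nt\im c}$, for every $n\ge1$. It is ill-posed in every Sobolev space and in every Gevrey class of order $\sigma>1$.
\item[(ii)] Let $s,k\in\mathbb N$ and $\alpha\in(0,1]$. There are a point $(x_0,z_0)\in\mathbb T\times(0,1)$, times $t_\varepsilon=O(\varepsilon|\log\varepsilon|)$, and solutions of \eqref{pert} on $[0,t_\varepsilon]$ with $\tilde v_\varepsilon=0$ and $\int_0^1\tilde u_\varepsilon\,dz=0$, whose vorticities $\omega_\varepsilon=\partial_z\tilde u_\varepsilon$ satisfy
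\begin{equation}\label{ratio}
\lim_{\varepsilon\to0}\frac{\|\omega_\varepsilon\|_{L^2([0,t_\varepsilon]\times Q_\varepsilon)}}{\|\omega_\varepsilon|_{t=0}\|^\alpha_{H^s(\mathbb T\times(0,1))}}=\infty,
\qquad Q_\varepsilon=B(x_0,\varepsilon^k)\times B(z_0,\varepsilon^k).
\end{equation}
\end{enumerate}
\end{theorem}

When $\tilde v=0$, system \eqref{pert} says that $(u,w,p)=(U+\tilde u,\tilde w,\tilde p)$ solves
\begin{equation}\label{HE}
u_t+uu_x+wu_z+p_x=0,\qquad p_z=0,\qquad u_x+w_z=0,\qquad w|_{z=0,1}=0 .
\end{equation}
Part (ii) will come from rescaling the following solution of \eqref{HE}.

\begin{proposition}\label{ancient}
Assume \eqref{disp} and let $r\ge2$ be an integer. Then \eqref{HE} has a $C^r$ solution on $(-\infty,0)\times\mathbb T\times[0,1]$ such that $\int_0^1(u-U)\,dz=0$, the function $\omega=u_z-U'$ is $C^r$ and not identically zero, and $\|\omega(t)\|_{C^r}\le Ce^{\gamma t}$ for $t\le-1$, with some $\gamma>0$.
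\end{proposition}

\begin{proof}
The flow will be described by material curves labelled by $\lambda\in[0,1]$, with spacing $h$, horizontal velocity $\su$ and vorticity $U'(\lambda)$. The advantage is that the equation for $h$ contains no derivative in $\lambda$.

\emph{Step 1: a conservation law.} Give $E=C^r([0,1];\mathbb C)$ a submultiplicative norm that dominates the supremum norm. Write $\av g=\int_0^1g$ and $Kg(\lambda)=\int_0^\lambda U'g$. For $\rho\in E$, define
\[
h=1+\rho,\qquad \su=U+K\rho+\av U-\av{h(U+K\rho)},\qquad F(\rho)=h\su-\av{h\su}.
\]
Then $F(\rho)=F(0)+A\rho+N(\rho)$, where $N$ consists of quadratic and cubic terms and
\[
A\rho=U\rho+K\rho-\av{U\rho+K\rho}.
\]
We look for a real solution $\rho(t,x)\in E$ of $\rho_t+F(\rho)_x=0$, that is,
\begin{equation}\label{law}
\rho_t+A\rho_x+N(\rho)_x=0 .
\end{equation}
The function $\rho_c=(U-c)^{-2}$ has mean zero by \eqref{disp}, and $K\rho_c+(U-c)^{-1}$ is constant. Hence $A\rho_c=c\rho_c$, and $\rho^{\rm lin}=\re\big(\rho_ce^{2\pi i(x-ct)}\big)$ solves the linear part of \eqref{law}.

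\emph{Step 2: a contraction.} The operator $A$ is multiplication by the real function $U$ plus a compact operator. By the analytic Fredholm theorem \cite[Theorem VII.1.9]{Kato}, its spectrum in the open upper half-plane is discrete. Choose $\gamma\in(0,\im c)$ so that the line $\mathbb R+i\gamma$ misses the spectrum, and let $P$ be the Riesz projection for the part above this line. Set
\[
G(\tau)=e^{-i\tau A}(I-P)\quad(\tau>0),\qquad G(\tau)=-e^{-i\tau A}P\quad(\tau<0).
\]
Since $A$ is bounded, its spectrum lies at positive distance from the line, and the functional calculus gives $\|G(\tau)\|\le Ce^{\gamma\tau-\nu|\tau|}$ for some $\nu>0$.

Let $\mathcal X$ be the space of real functions $f=\sum_{\xi\in2\pi\mathbb Z}f_\xi(t)e^{i\xi x}$, with $f_\xi\in C((-\infty,0];E)$, for which
\[
\|f\|=\sum_\xi\sup_{t\le0}e^{-\gamma|\xi|t}\|f_\xi(t)\|_E<\infty .
\]
This is a Banach algebra, because $(|\xi|+|\xi'|)t\le|\xi+\xi'|t$ for $t\le0$. Consequently $N$ is $O(R)$-Lipschitz on the ball of radius $R\le1$ in $\mathcal X$. Also $\rho^{\rm lin}\in\mathcal X$, since $\gamma<\im c$. For $f\in\mathcal X$, define $g=\mathcal Gf$ by
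\[
g_\xi(t)=-i\xi\int_{-\infty}^0G\big(\xi(t-t')\big)f_\xi(t')\,dt'\quad(\xi>0),\qquad g_{-\xi}=\overline{g_\xi},\qquad g_0=0 .
\]
As $G$ jumps by $I$ at $0$ and $A$ is real, $g_t+Ag_x+f_x=0$ holds mode by mode. Moreover,
\[
\|\mathcal Gf\|\le C\|f\|\sup_{\xi>0}\int_{\mathbb R}\xi e^{-\nu\xi|\tau|}\,d\tau=\frac{2C}{\nu}\|f\| ,
\]
so no derivative is lost. For small $\delta>0$, the map $\rho\mapsto\delta\rho^{\rm lin}+\mathcal GN(\rho)$ is therefore a contraction of the ball of radius $2\delta\|\rho^{\rm lin}\|\le\frac12$. Its fixed point $\rho$ is nonzero, because $N(0)=0$, and it solves \eqref{law}.

Since $\rho$ has no zero mode and $\|\rho_\xi(t)\|_E\le e^{\gamma|\xi|t}$, it is smooth in $x$ for $t<0$, and each $x$-derivative is $O(e^{\gamma t})$ in $E$ for $t\le-1$. By \eqref{law}, it is also smooth in $t$.

\emph{Step 3: the Eulerian flow.} From $\av{F(\rho)}=0$ we get $\av\rho_t=0$, so $\av\rho=0$ by the decay. The definition of $\su$ and \eqref{law} now give
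\begin{equation}\label{SL}
\av h=1,\qquad\av{h\su}=\av U,\qquad h_t+(h\su)_x=0,\qquad\su_\lambda=U'(\lambda)h .
\end{equation}
Since $h\ge\frac12$, the map $\lambda\mapsto\zeta(t,x,\lambda)=\int_0^\lambda h$ is a diffeomorphism of $[0,1]$. Define
\[
u(t,x,\zeta)=\su,\qquad w(t,x,\zeta)=\zeta_t+\su\zeta_x .
\]
These functions are $C^r$, and $w=0$ on the walls. The chain rule and \eqref{SL} give, at $z=\zeta$,
\[
u_x+w_z=\frac{h_t+(h\su)_x}{h}=0,\qquad u_z=\frac{\su_\lambda}{h}=U'(\lambda),
\]
and also $\int_0^1u\,dz=\av U$. In the variables $(t,x,\lambda)$, the operator $D=\partial_t+u\partial_x+w\partial_z$ becomes $\partial_t+\su\partial_x$. Hence $\partial_z(Du)=Du_z=0$. So $Du$ equals its vertical mean, which is $\partial_x\int_0^1u^2dz$. Thus \eqref{HE} holds with the periodic pressure $p=-\int_0^1u^2dz$.

Next, $\omega(t,x,\zeta)=U'(\lambda)-U'(\zeta)$, and $\zeta-\lambda=\int_0^\lambda\rho$ is $O(e^{\gamma t})$ in $C^r$. Inverting $\lambda\mapsto\zeta$ gives the regularity and decay of $\omega$. Finally, suppose that $\omega\equiv0$. Then $u-U$ is independent of $z$ and has mean zero, so $u=U$ and $w=0$. Hence $\zeta$ is constant along the characteristics of $\partial_t+\su\partial_x$. Letting $t\to-\infty$ gives $\zeta\equiv\lambda$, which contradicts $\rho\not\equiv0$.
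\end{proof}

\begin{proof}[Proof of Theorem \ref{ill}]
(i) We use the modes of \cite{R09}. The function $\chi(z)=(U(z)-c)\int_0^z(U-c)^{-2}$ vanishes on both walls by \eqref{disp}, and $(U-c)\chi'-U'\chi=1$. Hence the real part of
\[
(\tilde u,\tilde v,\tilde w,\tilde p)=(\chi',\,0,\,-2\pi in\chi,\,-1)\,e^{2\pi in(x-ct)}
\]
solves the linearized system. Its data have size $O(n^s)$ in $H^s$. They have size $O(e^{Cn^{1/\sigma}})$ in a Gevrey norm of order $\sigma$ in $x$, and in both variables if $U$ is analytic. At time $t$, the $L^2$ norm of $\tilde u$ is a fixed positive multiple of $e^{2\pi nt\im c}$. For $t>0$ and $\sigma>1$, none of these norms of the data can therefore control the solution in $L^2$.

(ii) Apply Proposition \ref{ancient} with $r\ge\max(s,2)$. After a translation in $t$ and $x$, the solution is defined for $t\le0$, and for some $z_0\in(0,1)$ and $b,\eta\in(0,1)$,
\[
|\omega|\ge b\quad\text{on }[-\eta,0]\times[-\eta,\eta]\times[z_0-\eta,z_0+\eta].
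\]
Take $x_0=0$, $n=\lceil1/\varepsilon\rceil$ and $L=s+(k+2)/\alpha$. The norm $\|\omega(-\tau)\|_{H^s}$ is continuous in $\tau$, positive at $\tau=\eta$, and $O(e^{-\gamma\tau})$. For large $n$, it therefore equals $n^{-L}$ at some $\tau_n\ge\eta$ with $\tau_n=O(\log n)$. By the scaling invariance of \eqref{HE},
\[
(\tilde u_\varepsilon,\tilde v_\varepsilon,\tilde w_\varepsilon,\tilde p_\varepsilon)(t,x,z)=(u-U,\,0,\,nw,\,p)(nt-\tau_n,nx,z)
\]
solves \eqref{pert} up to the time $t_\varepsilon=\tau_n/n=O(\varepsilon|\log\varepsilon|)$.

The denominator in \eqref{ratio} is positive and at most $n^{\alpha(s-L)}=n^{-k-2}$. On the other hand, $|\omega_\varepsilon|\ge b$ on the box
\[
t_\varepsilon-\eta n^{-1}\le t\le t_\varepsilon,\qquad|x|\le\eta n^{-k-1},\qquad|z-z_0|\le\eta n^{-k},
\]
which lies in $[0,t_\varepsilon]\times Q_\varepsilon$. So the numerator is at least $b\eta^{3/2}n^{-k-1}$, and the ratio is at least $b\eta^{3/2}n$.
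\end{proof}

\begin{remark}
The solutions above are $C^r$, with $r$ as large as desired. If $U$ is analytic, they can be taken $C^\infty$. Choose a convex complex neighborhood of $[0,1]$, symmetric about the real axis, on whose closure $U$ is holomorphic and $|\im U|<\frac12\im c$. Let $E$ consist of the functions holomorphic in it and continuous on its closure. The spectrum of $A$ is then discrete above the line $\mathbb R+\frac i2\im c$, and the same proof applies with $\frac12\im c<\gamma<\im c$.
\end{remark}

\section{Conclusion}

Rotation disappears from both arguments for the reason already exploited in \cite{ILT21}: the quantity $v+\Omega x$ is transported. In Section 2 it vanishes to second order on one segment, and in Section 3 it vanishes everywhere.

The bound \eqref{bound} is not the exact blowup time on the segment. That time is given in \cite{SS13} as
\[
\int_0^{1/M}\Big(\int_0^1\frac{dz}{1-\eta a(z)}\Big)^2d\eta ,
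\]
and \eqref{bound} also follows from this formula by Minkowski's inequality. For $a\in C^2$, the bound is finite exactly when $a$ attains its maximum only on the walls and with nonzero slope. In the other cases the equation on the axis has a global solution; see \cite{SS13} and the discussion in \cite{CIQ26}.

Condition \eqref{data} makes the data of size at least $|\Omega|$ in $C^1$. The question raised in \cite{ILT21}, whether data of order one can blow up for arbitrarily large $|\Omega|$, is not addressed here.

\begin{thebibliography}{99}

\bibitem{Ba18} A. Baradat, \emph{Nonlinear instability in Vlasov type equations around rough velocity profiles}, arXiv:1811.01350.

\bibitem{BCE24} R. Bianchini, M. Coti Zelati and L. Ertzbischoff, \emph{Ill-posedness of the hydrostatic Euler--Boussinesq equations and failure of hydrostatic limit}, arXiv:2403.17857.

\bibitem{B99} Y. Brenier, \emph{Homogeneous hydrostatic flows with convex velocity profiles}, Nonlinearity 12 (1999), 495--512.

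\bibitem{CO89} R. E. Caflisch and O. F. Orellana, \emph{Singular solutions and ill-posedness for the evolution of vortex sheets}, SIAM J. Math. Anal. 20 (1989), 293--307.

\bibitem{CINT15} C. Cao, S. Ibrahim, K. Nakanishi and E. S. Titi, \emph{Finite-time blowup for the inviscid primitive equations of oceanic and atmospheric dynamics}, Comm. Math. Phys. 337 (2015), 473--482.

\bibitem{CT07} C. Cao and E. S. Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. 166 (2007), 245--267.

\bibitem{CISY89} S. Childress, G. R. Ierley, E. A. Spiegel and W. R. Young, \emph{Blow-up of unsteady two-dimensional Euler and Navier--Stokes solutions having stagnation-point form}, J. Fluid Mech. 203 (1989), 1--22.

\bibitem{CIL21} C. Collot, S. Ibrahim and Q. Lin, \emph{Stable singularity formation for the inviscid primitive equations}, arXiv:2112.09759.

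\bibitem{CIQ26} C. Collot, S. Ibrahim and L. Qian, \emph{Near-blowup asymptotic analysis and analytical extension for the inviscid primitive equations}, arXiv:2610.28403.

\bibitem{DR88} J. Duchon and R. Robert, \emph{Global vortex sheet solutions of Euler equations in the plane}, J. Differential Equations 73 (1988), 215--224.

\bibitem{GILT22} T.-E. Ghoul, S. Ibrahim, Q. Lin and E. S. Titi, \emph{On the effect of rotation on the life-span of analytic solutions to the 3D inviscid primitive equations}, Arch. Ration. Mech. Anal. 243 (2022), 747--806.

\bibitem{HN16} D. Han-Kwan and T. T. Nguyen, \emph{Ill-posedness of the hydrostatic Euler and singular Vlasov equations}, Arch. Ration. Mech. Anal. 221 (2016), 1317--1344.

\bibitem{ILT21} S. Ibrahim, Q. Lin and E. S. Titi, \emph{Finite-time blowup and ill-posedness in Sobolev spaces of the inviscid primitive equations with rotation}, J. Differential Equations 286 (2021), 557--577; arXiv:2009.04017.

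\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{K19} F. Kogelbauer, \emph{On the global well-posedness of the inviscid generalized Proudman--Johnson equation using flow map arguments}, arXiv:1902.03787.

\bibitem{KTVZ11} I. Kukavica, R. Temam, V. Vicol and M. Ziane, \emph{Local existence and uniqueness for the hydrostatic Euler equations on a bounded domain}, J. Differential Equations 250 (2011), 1719--1746.

\bibitem{LZ13} Z. Lin and C. Zeng, \emph{Unstable manifolds of Euler equations}, Comm. Pure Appl. Math. 66 (2013), 1803--1836.

\bibitem{M05} G. M\'etivier, \emph{Remarks on the well-posedness of the nonlinear Cauchy problem}, Contemp. Math. 368 (2005), 337--356.

\bibitem{R09} M. Renardy, \emph{Ill-posedness of the hydrostatic Euler and Navier--Stokes equations}, Arch. Ration. Mech. Anal. 194 (2009), 877--886.

\bibitem{SS13} A. Sarria and R. Saxton, \emph{Blow-up of solutions to the generalized inviscid Proudman--Johnson equation}, J. Math. Fluid Mech. 15 (2013), 493--523.

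\bibitem{W15} T. K. Wong, \emph{Blowup of solutions of the hydrostatic Euler equations}, Proc. Amer. Math. Soc. 143 (2015), 1119--1125.

\bibitem{Z80} V. E. Zakharov, \emph{Benney equations and quasiclassical approximation in the method of the inverse problem}, Funct. Anal. Appl. 14 (1980), 89--98.

\end{thebibliography}

\end{document}
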